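\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{7pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
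\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Manin constant and the modular degree via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a parametrization of an elliptic curve over $\Q$ of conductor $N$ by a modular curve between $X_1(N)$ and $X_0(N)$. \v{C}esnavi\v{c}ius, Neururer, and Saha proved that the Manin constant of $\phi$ divides $\deg(\phi)$, up to a possible factor of $2$ and of $3$ for certain $N$. We give a short proof in which these factors do not arise. The divisibility also follows from the recent proof of the Manin conjecture through the unbounded denominators theorem; our argument needs only classical newform theory and the standard integral models of modular curves. Its main point is that twisted traces of the Fourier coefficients of a newform at the cusps are Hecke eigenvalues, and hence are integral. A second trace computation shows that $X_0(N)_\Z$ has rational singularities for every $N$.
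\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$ be a subgroup of $\GL_2(\Zh)$. The modularity theorem \cite{BCDT01} attaches to $E$ a normalized newform $f$ of weight $2$ on $\Gamma_0(N)$ and provides surjections $\phi\colon (X_\Gamma)_\Q\twoheadrightarrow E$. The \emph{Manin constant} $c_\phi$ compares a N\'eron differential $\omega_E$ with $\omega_f=f(q)\frac{dq}{q}$:
\[
\phi^*(\omega_E)=c_\phi\cdot\omega_f .
\]
It is a nonzero integer: after composing with $X_1(N)\to X_\Gamma$, this is \cite[Theorem 1.6]{Ste89} (see also \cite[Proposition 2]{Edi91}). Manin \cite{Man71} predicted that $c_\phi=\pm1$ when $\phi$ is optimal. Work of Mazur \cite{Maz78} and others, completed by \v{C}esnavi\v{c}ius \cite{Ces18}, established this at the primes of semistable reduction. A bound that applies at the additive primes as well was found by \v{C}esnavi\v{c}ius, Neururer, and Saha \cite{CNS24}. The purpose of this article is to prove their bound quickly, in the following form.

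\begin{thm}[Theorem \ref{main}]\label{intro-main}
For an elliptic curve $E$ over $\Q$ of conductor $N$ and a subgroup $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$, we have
\[
c_\phi\mid\deg(\phi)\qquad\text{for each surjection}\qquad \phi\colon (X_\Gamma)_\Q\twoheadrightarrow E .
\]
\end{thm}

This contains all the assertions of \cite[Theorems 1.1 and 1.2]{CNS24}, which give $c_\phi\mid 6\deg(\phi)$ in general and remove the factors $2$ and $3$ under conditions on $N$ or $\Gamma$. The proof there estimates $p$-adic Whittaker newforms for each type of representation of $\GL_2(\Q_p)$, by means of Gauss sums, $\varepsilon$-factors, and the local Langlands correspondence for $\Q_2$. It also relies on tables of Manin constants in low conductor.

Recently Chi, Liu, and Nie \cite{CLN26} proved the Manin conjecture itself. Since every $\phi$ factors through an optimal parametrization, Theorem \ref{intro-main} also follows from their work (with \cite[Lemma 2.12]{Ces18} to pass from $\Gamma_0(N)$ to $\Gamma$), so what is new here is the proof. Their argument rests on the unbounded denominators theorem of Calegari, Dimitrov, and Tang \cite{CDT25} and on the semistable case \cite{Ces18}. Ours uses neither of these, no classification of local representations, and no tables.

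We keep the outline of \cite{CNS24}. The first step is to prove their containment
\begin{equation}\tag{$\star$}\label{star}
\omega_f\in H^0(X_0(N),\Omega),
\end{equation}
where $\Omega$ is the relative dualizing sheaf over $\Z$. By duality over the $j$-line, \eqref{star} follows once the traces of the Fourier coefficients of $f$ at the cusps, twisted by roots of unity, are known to be integers. At the cusp $\infty$ there is a familiar reason for this: the $m$-th coefficient is the eigenvalue of $T_m$. We show in Proposition \ref{trace-hecke} that the same reason applies at the other cusps, provided that one allows all double coset operators at the primes dividing $N$. Operators of this kind were used by Baruch and Purkait \cite{BP17} to characterize newforms. The sharper estimates for individual coefficients in \cite[Theorem 1.3]{CNS24} are thus not needed, and we do not reprove them.

The second step is to show that $\omega_f$ acquires no poles when $X_0(N)$ is blown up. Theorem \ref{intro-main} then follows by taking the trace of $\omega_f$ along $\phi$. This step applies to all sections of $\Omega$, so it has the following by-product.

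\begin{thm}[Corollary \ref{rat}]
For every $N\ge1$, the $\Z$-curve $X_0(N)$ has rational singularities.
\end{thm}

This answers a question considered by Raynaud \cite{Ray91} and in \cite[\S6]{CNS24}, where it is settled in residue characteristics $p\ge5$ and for many $N$ when $p\le 3$. The remaining singularities are wild quotients. We use that the groups involved act with weak ramification on the Legendre and Hesse lines, and we write an invariant differential as a trace by Euler's formula. A link between weak ramification and rationality is known in other settings from work of Lorenzini \cite{Lor18} and of Obus and Wewers \cite{OW20}; we do not use their results.

\begin{pp}[Notation and conventions]
The groups $\Gamma_0(N)$ and $\Gamma_1(N)$ consist of the matrices in $\GL_2(\Zh)$ that are congruent modulo $N$ to $\mat{*}{*}{0}{*}$ and $\mat{1}{*}{0}{*}$, respectively, and we set $\Lambda:=\Gamma_0(N)\cap\SL_2(\Z)$. The coarse modular curve $X_\Gamma$ over $\Z$ is the normalization of the $j$-line $\mathbb P^1_\Z$ in $(X_\Gamma)_\Q$, and $Y_0(N)\subset X_0(N)$ is the preimage of $\operatorname{Spec}\Z[j]$. The function field of $X_0(N)$ is $\Q(j,j_N)$, where $j_N(z):=j(Nz)$. The group $\GL_2^+(\Q)$ acts on the upper half-plane, and $\alpha^*$ denotes pullback of differentials. We write $q:=e^{2\pi iz}$ and $\zeta_M:=e^{2\pi i/M}$, let $\Zb\subset\C$ be the ring of algebraic integers, and let $\Af$ be the finite adeles. A \emph{newform} is always cuspidal, normalized, of weight $2$, and on $\Gamma_0(N)$. When a prime $p$ is fixed, $W$ is the ring of Witt vectors of $\Fb$.
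\end{pp}

\section{Twisted traces of Fourier coefficients at cusps}

The goal of this section is Proposition \ref{trace-hecke}, which supplies all that we need to know about denominators of Fourier coefficients. Because of the Atkin--Lehner involutions, it will be enough to treat the cusps of width $1$.

\begin{pp}[Cusps]\label{cusps}
A cusp of $X_0(N)(\C)$ represented by a fraction $\frac ac$ in lowest terms has \emph{denominator} $L:=\gcd(c,N)$. The number of cusps of denominator $L$ is $\#(\Z/\gcd(L,\frac NL)\Z)^\times$, and each has width $N/\gcd(L^2,N)$ (see \cite[\S3.8]{DS05}). Suppose that
\begin{equation}\label{LM}
N=LM\qquad\text{with}\qquad M\mid L ,
\end{equation}
so that this width is $1$ and $L$ has the same prime factors as $N$. Fix a set $U\subset\Z$ of representatives for $(\Z/M\Z)^\times$ with $1\in U$. For $u\in U$, let $\bar u\in\Z$ be an inverse of $u$ modulo $M$, and set
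\[
\gamma_u:=\mat{1}{0}{uL}{1}.
\]
The action of $\Lambda$ on integer column vectors $(a,cL)$ preserves $ac\bmod M$. Hence the cusps $\gamma_u\infty$ are distinct and, by counting, they are all the cusps of denominator $L$. At each of them $q$ is a local parameter, and for a newform $f$ we write
\[
\textstyle\gamma_u^*(\omega_f)=\sum_{m\ge1}a_f(m;\gamma_u)\,q^m\,\frac{dq}q .
\]
\end{pp}

\begin{pp}[Hecke operators]\label{hecke}
Let $\widehat\Delta\subset\GL_2(\Af)$ be a compact subset that is stable under left and right multiplication by $\Gamma_0(N)$, and set $\Delta:=\widehat\Delta\cap\GL_2^+(\Q)$. Since $\GL_2(\Af)=\Gamma_0(N)\GL_2^+(\Q)$, the quotient $\Lambda\backslash\Delta$ is identified with the finite set $\Gamma_0(N)\backslash\widehat\Delta$. Thus the adelic Hecke operator determined by $\widehat\Delta$ acts on $H^0(X_0(N)_\C,\Omega^1)$ by
\[
\textstyle T_\Delta(\omega):=\sum_{\alpha\in\Lambda\backslash\Delta}\alpha^*(\omega).
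\]
\end{pp}

\begin{lem}\label{eigen}
For a newform $f$ and a $\widehat\Delta$ as in \S\ref{hecke}, we have $T_\Delta(\omega_f)=\lambda\,\omega_f$ with $\lambda\in\Zb$.
\end{lem}

\begin{proof}
The set $\widehat\Delta$ is a finite union of double cosets, each of which has $\ell$-component $\GL_2(\Z_\ell)$ for almost all primes $\ell$. Hecke operators at distinct primes commute, so $T_\Delta$ commutes with almost all $T_\ell$. By multiplicity one, a cusp form of weight $2$ on $\Gamma_0(N)$ with the same $T_\ell$-eigenvalues as $f$ for almost all $\ell$ is a multiple of $f$ (see \cite{AL70} or \cite[\S4.6]{Miy89}). Hence $T_\Delta(\omega_f)=\lambda\omega_f$ with $\lambda\in\C$. Since $T_\Delta$ is induced by a correspondence, it acts compatibly on $H_1(X_0(N)(\C),\Z)$. Multiplication by $\lambda$ therefore preserves the group of periods of $\omega_f$, which is nonzero and finitely generated, so $\lambda\in\Zb$.
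\end{proof}

\begin{prop}\label{trace-hecke}
For a newform $f$, a factorization \eqref{LM}, and integers $m\ge1$ and $k$,
\[
\textstyle\sum_{u\in U}\zeta_M^{k\bar u}\,a_f(m;\gamma_u)\in\Zb .
\]
\end{prop}

\begin{proof}
Let $\widehat\Delta$ be the compact set of matrices $\mat{a}{b/M}{cL}{d}$ with $a,b,c,d\in\Zh$ whose determinant is $m\epsilon$ for an $\epsilon\in\Zh^\times$ and for which
\[
a\text{ is a unit modulo }L,\qquad c\text{ is a unit modulo }M,\qquad bc\equiv k\epsilon\bmod M .
\]
Multiplication on the left (resp., right) by an element of $\Gamma_0(N)$ with diagonal entries $s,t$ preserves the shape of such a matrix. It multiplies $a\bmod L$ by $s$, the pair $(b,c)\bmod M$ by $(s,t)$ (resp., by $(t,s)$), and $\epsilon\bmod M$ by $st$. Thus $\widehat\Delta$ is as in \S\ref{hecke}. Since $f$ is normalized, Lemma \ref{eigen} shows that the coefficient of $q\,\frac{dq}q$ in $T_\Delta(\omega_f)$ lies in $\Zb$. We claim that this coefficient is the sum in the statement.

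For $\alpha\in\Delta$, the cusp $\alpha\infty=\frac a{cL}$ has denominator $L$, because $a$ is prime to $N$ and $c$ is prime to $M$. Hence the coset $\Lambda\alpha$ contains a product $\gamma_u\beta$ with $\beta$ upper triangular, for a unique $u\in U$. The width being $1$, the possible $\beta$ form a single orbit under left multiplication by $\pm\mat{1}{\Z}{0}{1}$. From $M\mid L$ and
\[
\gamma_u\mat{a}{b/M}{0}{d}=\mat{a}{b/M}{auL}{\ d+ubL/M}
\]
we conclude that a system of representatives for $\Lambda\backslash\Delta$ is given by the $\gamma_u\beta$ with $u\in U$ and
\[
\beta=\mat{a}{b/M}{0}{d},\qquad a,d\in\Z_{>0},\quad ad=m,\quad \gcd(a,N)=1,\quad b\in\Z/Md\Z,\quad abu\equiv k\bmod M .
\]
For such a $\beta$ and an integer $\nu\ge 1$, we have
\[
\textstyle\beta^*\bigl(q^\nu\frac{dq}q\bigr)=\frac ad\,e^{2\pi i\nu b/(Md)}\,q^{a\nu/d}\,\frac{dq}q .
\]
When $u,a,d$ are fixed, $b$ runs through the $d$ lifts of one class modulo $M$, so the sum over $b$ vanishes unless $d\mid\nu$. The exponent $a\nu/d=1$ therefore survives only for $a=1$ and $\nu=d=m$. In that case $b\equiv k\bar u\bmod M$, and each of the $m$ values of $b$ contributes $\frac1m\zeta_M^{k\bar u}a_f(m;\gamma_u)$. The claim follows.
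\end{proof}

\section{Newforms as sections of the relative dualizing sheaf}

We now deduce \eqref{star}. By testing it with traces to the $j$-line, we avoid any analysis of the special fibers of $X_0(N)$ in this section.

\begin{pp}[Dualizing sheaves and traces]\label{dual}
Let $S$ be $\Z$ or $W$, with fraction field $K$. By a \emph{surface} we mean a normal, integral, flat, quasi-projective $S$-scheme $V$ whose generic fiber is a curve. Its relative dualizing sheaf $\Omega$ is reflexive of rank $1$, commutes with base change from $\Z$ to $W$, and equals $\Omega^1$ on the smooth locus. We may thus view sections of $\Omega$ as elements of $\Omega^1_{F/K}$, where $F$ is the function field of $V$, and membership in $H^0(V,\Omega)$ may be tested in codimension $1$.

For a finite extension $F'/F$, the trace on differentials is given by $\Tr(h\omega)=\Tr_{F'/F}(h)\,\omega$ for $h\in F'$ and $\omega\in\Omega^1_{F/K}$. For a finite surjection $V'\to V$ of affine surfaces, duality (see \cite[\S6.4]{Liu02}) says that
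\begin{equation}\label{duality}
\omega'\in H^0(V',\Omega)\quad\Longleftrightarrow\quad\Tr(g\,\omega')\in H^0(V,\Omega)\ \text{ for all }g\in H^0(V',\cO).
\end{equation}
\end{pp}

\begin{pp}[Functions with integral expansions]\label{ring}
Let $\mathcal R$ be the ring of those $h\in\Q(j,j_N)$ such that, for every $\alpha\in\GL_2^+(\Q)$, the expansion of $h\circ\alpha$ in fractional powers of $q$ has coefficients in $\Zb$. It suffices to check this for $\alpha\in\SL_2(\Z)$, since an upper triangular matrix only rescales the exponents and multiplies the coefficients by roots of unity.

The ring $\mathcal R$ contains $1/j$ and every $g\in H^0(Y_0(N),\cO)$. The first claim is clear. For the second, let $\alpha\in\SL_2(\Z)$. Then $j_N(\alpha z)=j(\frac{az+b}d)$ for integers $a,b,d$ with $ad=N$, so the expansion of $g\circ\alpha$ lies in the fraction field of the normal domain $\Z[\zeta_N](\!(q^{1/N})\!)$. It is integral over $\Z[j]$, so it lies in this domain.
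\end{pp}

\begin{lem}\label{residues}
For a newform $f$, an $h\in\mathcal R$, and an $L\mid N$, the sum of the residues of $h\,\omega_f$ at the cusps of denominator $L$ lies in $\Zb$.
\end{lem}

\begin{proof}
For a prime $p\mid N$, the Atkin--Lehner involution at $p$ is defined over $\Q$ and is induced by an element of $\GL_2^+(\Q)$, so it preserves $\mathcal R$. It multiplies $\omega_f$ by $\pm1$. On denominators of cusps, it replaces $\val_p(L)$ by $\val_p(N)-\val_p(L)$ and leaves the other valuations unchanged. By applying such involutions, we may therefore assume \eqref{LM}.

The first factor on the right side of
\[
\mat{N}{0}{0}{1}\gamma_u=\mat{M}{-\bar u}{u}{\ (1-u\bar u)/M}\mat{L}{\bar u}{0}{M}
\]
lies in $\SL_2(\Z)$, so the expansion of $j_N\circ\gamma_u$ is that of $j$ with $q$ replaced by $\zeta_M^{\bar u}q^{L/M}$. Since $h\in\Q(j,j_N)$, it follows that $h\circ\gamma_1\in\Q(\zeta_M)(\!(q)\!)$ and that $h\circ\gamma_u$ is obtained from $h\circ\gamma_1$ by applying $\zeta_M\mapsto\zeta_M^{\bar u}$ to the coefficients. These coefficients lie in $\Z[\zeta_M]$ because $h\in\mathcal R$. Hence there are integers $e_{m,k}$, independent of $u$, such that the coefficient of $q^{-m}$ in $h\circ\gamma_u$ is $\sum_ke_{m,k}\zeta_M^{k\bar u}$. The sum of the residues is then the finite sum
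\[
\textstyle\sum_{m\ge1}\sum_k e_{m,k}\sum_{u\in U}\zeta_M^{k\bar u}\,a_f(m;\gamma_u),
\]
which lies in $\Zb$ by Proposition \ref{trace-hecke}.
\end{proof}

\begin{thm}\label{integral}
For a newform $f$ with rational Fourier coefficients, $\omega_f\in H^0(X_0(N),\Omega)$.
\end{thm}

\begin{proof}
The differential $\omega_f$ has no poles on $X_0(N)_\Q$, and the complement of $X_0(N)_\Q\cup Y_0(N)$ consists of points of codimension $2$. It therefore suffices to show that $\omega_f\in H^0(Y_0(N),\Omega)$. For $g\in H^0(Y_0(N),\cO)$, the trace of $g\,\omega_f$ to the $j$-line is $P(j)\,dj$ with $P\in\Q[j]$, and by \eqref{duality} we need to show that $P\in\Z[j]$. The coefficient of $j^i$ in $P$ is
\[
\textstyle-\Res_{j=\infty}\bigl(\Tr(j^{-i-1}g\,\omega_f)\bigr)=-\sum_{\text{cusps }\fc}\Res_\fc(j^{-i-1}g\,\omega_f).
\]
Since $j^{-i-1}g\in\mathcal R$ by \S\ref{ring}, Lemma \ref{residues} shows that this coefficient lies in $\Q\cap\Zb=\Z$.
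\end{proof}

\begin{rem}
For an arbitrary newform the same argument gives $P\in\Zb[j]$, and so, by flat base change, $\omega_f\in H^0(X_0(N),\Omega)\otimes_\Z\Zb$.
\end{rem}

\section{Differentials at the singularities of $X_0(N)$}

A parametrization $\phi$ need not extend to a finite map from $X_0(N)$ to an integral model of $E$, so we also need to control $\omega_f$ along the divisors that appear only after blowing up. We do this in Theorem \ref{all-places}. Throughout the section we fix a prime $p$ and work with surfaces over $W$.

\begin{pp}[Places]\label{places}
A \emph{place} of the function field $F$ of a surface is a discrete valuation $v\colon F^\times\twoheadrightarrow\Z$ that is nonnegative on $W$, is positive on $p$, and has a residue field transcendental over $\Fb$. By a theorem of Zariski \cite[Theorem 8.3.26]{Liu02}, if $v$ has a center on a surface, then after finitely many normalized blowups of the successive centers the valuation ring of $v$ becomes the local ring of a point of codimension $1$. The stalk of $\Omega$ at this point depends only on $v$. It defines an order of vanishing $\ord_v$ on $\Omega^1_{F/K}$, and we call $\omega$ \emph{regular at $v$} if $\ord_v(\omega)\ge0$.

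In a finite extension $F'/F$, places extend and restrict to places, up to normalization. For $v'$ above $v$ with ramification index $e$ and with different of valuation $\delta$, duality \eqref{duality} gives $\ord_{v'}(\omega)=e\cdot\ord_v(\omega)+\delta$ for $\omega\in\Omega^1_{F/K}$. We will use the following consequences of this formula and of \eqref{duality}.
\begin{enumerate}
\item[(a)] If $\omega\in\Omega^1_{F/K}$ is regular at $v$, then it is regular at $v'$.
\item[(b)] The converse holds if $v'/v$ is tame, that is, if $p\nmid e$ and the residue extension is separable. Indeed, then $\delta=e-1$ by \cite[III, \S6, Proposition 13]{Ser79}.
\item[(c)] If $\omega'\in\Omega^1_{F'/K}$ is regular at every place above $v$, then $\Tr(\omega')$ is regular at $v$.
\end{enumerate}
\end{pp}

\begin{lem}\label{blowup}
For a regular closed point $\xi$ of a surface, its maximal ideal $\fm$, a place $v$ centered at $\xi$, and an $\omega\in\fm^i\Omega_\xi$ with $i\ge0$, we have
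\[
\ord_v(\omega)\ge(i+1)\,v(\fm),\qquad\text{where}\quad v(\fm):=\min\{v(g):g\in\fm\}.
\]
\end{lem}

\begin{proof}
The blowup at $\xi$ is regular above $\xi$, and its dualizing sheaf $\widetilde\Omega$ is the pullback of $\Omega$ twisted by the exceptional divisor (see \cite[\S9.2]{Liu02}). Thus $\omega$ is a section of $\fm^{i+1}\widetilde\Omega$. By the same fact applied to the subsequent blowups in \S\ref{places}, a generator of $\widetilde\Omega$ at the center of $v$ is regular at $v$.
\end{proof}

\begin{pp}[The local structure of $X_0(N)_W$]\label{local}
Set $n:=\val_p(N)$. We will use the following standard facts.
\begin{enumerate}
\item[(i)] The surface $X_0(N)_W$ is regular along the cusps \cite[Theorem 6.7]{Ces17}. If $n\le1$, then it is $W$-smooth away from points with completed local ring $W[\![x,y]\!]/(xy-p^e)$ for some $e\ge 1$ \cite[VI, 6.7 and 6.9]{DR73}.

\item[(ii)] For a prime $\ell\nmid 2pN$, elliptic curves $A$ with a cyclic subgroup $C$ of order $N$ and a basis of $A[\ell]$ with a fixed Weil pairing are parametrized by a \emph{regular} surface $Y'$ \cite[Theorem 6.6.1]{KM85}. The map $Y'\to Y_0(N)_W$ is finite and generically Galois with group $\SL_2(\F_\ell)/\{\pm1\}$. At a point $\xi'\in Y'(\Fb)$ above $(A,C)$, the completed local ring $R$ is the universal deformation ring of $(A,C)$, and the stabilizer is $\Aut(A,C)/\{\pm1\}$ with its natural action on $R$.

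\item[(iii)] Suppose that $A$ is supersingular and $n\ge1$, and let $C_p$ be the $p$-primary part of $C$. By \cite[Theorem 13.4.7]{KM85}, the deformation rings of $A$ and $A/C_p$ may be written as $W[\![x]\!]$ and $W[\![y]\!]$ in such a way that $R=W[\![x,y]\!]/(\Phi)$ with
\begin{equation}\label{Phi}
\Phi\equiv(x^{p^n}-y)(x-y^{p^n})\prod_{a+b=n,\ a,b\ge1}\bigl(x^{p^{a-1}}-y^{p^{b-1}}\bigr)^{p-1}\mod p .
\end{equation}
The branches $y=x^{p^n}$ and $x=y^{p^n}$ of the special fiber are the loci where the isogeny with kernel $C_p$, respectively its dual, is the $n$-fold Frobenius. In particular, $\Aut(A,C)$ preserves each of them.

\item[(iv)] The order of $\Aut(A)/\{\pm1\}$ is prime to $p$, unless $p\le3$ and $A$ is supersingular. In that case this group is $S_3$ for $p=3$ and $A_4$ for $p=2$ \cite[Appendix A]{Sil09}.
\end{enumerate}
\end{pp}

\begin{lem}\label{wild}
Suppose that $n\ge2$ and $N\ne4$. For a point $\xi'\in Y'(\Fb)$ with maximal ideal $\fm\subset\cO_{Y',\,\xi'}$ and a $p$-subgroup $G$ of order $r>1$ of its stabilizer,
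\begin{enumerate}
\item[\textup{(a)}] the ideal $\fm$ has two generators $t_1,t_2$ such that, for $i=1,2$ and every $\sigma\in G\setminus\{1\}$,
\[
t_i-\sigma(t_i)\in W^\times\cdot t_i^2+\fm^3;
\]
\item[\textup{(b)}] every $G$-invariant $\omega\in\Omega_{\xi'}$ lies in $\fm^{r-2}\Omega_{\xi'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \S\ref{local}~(iv), we have $p\le3$, the curve $A$ is supersingular, and either $r=p$ or $G\simeq(\Z/2\Z)^2$. We use the coordinates of \S\ref{local}~(iii).

(a) Since $n\ge2$, the right side of \eqref{Phi} lies in $(x,y)^3$. Since $R$ is regular, $\Phi\notin(p,x,y)^2$. Thus $\Phi$ is congruent modulo $(x,y)^3$ to a unit multiple of $p$, so $\fm R=(x,y)$ and $p\in\fm^3$.

The ring $\Fb[\![x]\!]$ is a completed local ring of a projective line in characteristic $p$: the Legendre line of level $2$ if $p=3$, and the Hesse line of level $3$ if $p=2$. An element $\sigma\ne1$ of $G$ acts on it through an automorphism of this line. This automorphism is nontrivial, because the generic elliptic curve has no automorphisms besides $\pm1$. An element of order $p$ in $\PGL_2(\Fb)$ has a unique fixed point and is $s\mapsto s/(1+s)$ in a suitable coordinate centered there. Consequently,
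\begin{equation}\label{weak}
x-\sigma(x)\quad\text{has order exactly $2$ in}\quad\Fb[\![x]\!].
\end{equation}
The same holds for $y$, by the same argument for $A/C_p$. Since $p\in\fm^3$, any $t_1,t_2\in\fm$ that are congruent to $x,y$ modulo $\fm^3R$ satisfy (a).

(b) We first check that $r\mid p^{n-1}$, which is clear if $r=p$. If $r=4$, then the preimage of $G$ in $\Aut(A,C)$ is a noncyclic $2$-group. For an odd prime $p'\mid N$, it would act faithfully and with determinant $1$ on $A[p']$ while preserving the line $C[p']$, and so would embed into the cyclic group $\F_{p'}^\times$. Hence $N=2^n$, and $N\ne4$ gives $n\ge3$, as required.

By adjunction, $\omega=g\,dx/\Phi_y=-g\,dy/\Phi_x$ with $g\in R$, where the subscripts denote partial derivatives. By \eqref{Phi}, the restriction of $\Phi_y$ to the branch $y=x^{p^n}$ of the special fiber has order
\[
\textstyle1+\sum_{a=1}^{n-1}(p-1)p^{a-1}=p^{n-1}
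\]
in $x$. Thus $\omega$ restricts on this branch to a $G$-invariant element of $\Fb(\!(x)\!)\,dx$ of order $\ord_x(\bar g)-p^{n-1}$, where $\bar g\in\Fb[\![x]\!]$ is the restriction of $g$.

On the other hand, let $w$ be a uniformizer of $\Fb(\!(x)\!)^G$. Then $dw/dx$ generates the different, which has order $2(r-1)$ by \eqref{weak} and \cite[IV, \S1, Proposition 4]{Ser79}. The invariant differentials are the elements of $\Fb(\!(w)\!)\,dw$, so the nonzero ones have order $\equiv-2\bmod r$. Since $r\mid p^{n-1}$, either $\bar g=0$ or $\ord_x(\bar g)\equiv-2\bmod r$. In both cases $\ord_x(\bar g)\ge r-2$. By symmetry, the restriction of $g$ to the branch $x=y^{p^n}$ also vanishes to order at least $r-2$. The two branches are smooth with distinct tangent directions and $r-2\le2$, so $g\in\fm^{r-2}R$.
\end{proof}

\begin{thm}\label{all-places}
For every $N\ge1$, each $\omega\in H^0(X_0(N)_W,\Omega)$ is regular at every place $v$ of the function field $F$ of $X_0(N)_W$.
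\end{thm}

\begin{proof}
By properness, $v$ has a center $\xi$ on $X_0(N)_W$. There is nothing to prove if $\xi$ has codimension $1$, and Lemma \ref{blowup} applies if $\xi$ is a regular closed point. If $\xi$ is a singularity $xy=p^e$, then the same reasoning applies on its minimal resolution, whose dualizing sheaf is the pullback of $\Omega$ (both are generated by $dx/x$). By \S\ref{local}~(i), we may therefore assume that $n\ge2$ and that $\xi$ is a closed point of $Y_0(N)_W$. We may also assume that $N\ne4$, because $X_0(4)_\Q$ has genus $0$.

Let $F'$ be the function field of the surface $Y'$ of \S\ref{local}~(ii). Choose a place $v'$ of $F'$ above $v$, and let $\xi'\in Y'(\Fb)$ be its center, with maximal ideal $\fm$. By \eqref{duality}, we have $\omega\in H^0(Y',\Omega)$. Let $G$ be the $p$-Sylow subgroup of the inertia group of $v'$ in $F'/F$; it fixes $v'$, and so also $\xi'$. The place $v''$ of $F'^G$ below $v'$ is tame over $v$ (see \cite[II, \S9]{Neu99}, where the residue fields may be imperfect). By \S\ref{places}~(b), it suffices to show that $\omega$ is regular at $v''$.

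If $G=1$, then this follows from Lemma \ref{blowup} on $Y'$. Otherwise, set $r:=\#G$. Lemmas \ref{wild}~(b) and \ref{blowup} give
\[
\ord_{v'}(\omega)\ge(r-1)\,v'(\fm).
\]
One of the two generators in Lemma \ref{wild}~(a), call it $t$, satisfies $v'(t)=v'(\fm)$, and then $v'(t-\sigma(t))=2v'(\fm)$ for every $\sigma\in G\setminus\{1\}$. Hence
\[
\theta:=\frac{t^{r-1}}{\prod_{\sigma\in G\setminus\{1\}}(t-\sigma(t))}\qquad\text{satisfies}\qquad v'(\theta)=-(r-1)\,v'(\fm),
\]
so $\theta\omega$ is regular at $v'$, which is the only place above $v''$. By Euler's formula \cite[III, \S6, Lemma 2]{Ser79}, we have $\Tr_{F'/F'^G}(\theta)=1$. Thus $\omega=\Tr(\theta\omega)$ is regular at $v''$ by \S\ref{places}~(c).
\end{proof}

The following consequence is not needed for Theorem \ref{intro-main}.

\begin{cor}\label{rat}
For every $N\ge1$, the $\Z$-curve $X_0(N)$ has rational singularities.
\end{cor}

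\begin{proof}
Fix $p$, and let $\pi\colon Z\to X:=X_0(N)_W$ be the base change of a projective resolution of $X_0(N)_{\Z_{(p)}}$. We need to show that the sheaf $R^1\pi_*\cO_Z$, which has finite support, vanishes. The Leray spectral sequence gives an exact sequence
\[
0\to H^1(X,\cO)\to H^1(Z,\cO)\to H^0(X,R^1\pi_*\cO_Z)\to0 .
\]
The regular surface $Z$ has a section, given by the cusp $\infty$, so it is cohomologically flat over $W$ by a theorem of Raynaud (see \cite[\S9.1]{Liu02}). Hence $H^1(Z,\cO)$ and its submodule $H^1(X,\cO)$ are free over $W$. The dual of the inclusion between them is $H^0(Z,\Omega)\hookrightarrow H^0(X,\Omega)$, which is bijective by Theorem \ref{all-places}. Thus the inclusion is bijective as well.
\end{proof}

\section{The Manin constant divides the modular degree}

It remains to push $\omega_f$ forward to the elliptic curve.

\begin{thm}\label{main}
For an elliptic curve $E$ over $\Q$ of conductor $N$ with newform $f$, a subgroup $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$, and a surjection $\phi\colon(X_\Gamma)_\Q\twoheadrightarrow E$, we have
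\[
\val_p(c_\phi)\le\val_p(\deg(\phi))\quad\text{for every prime }p,\qquad\text{that is,}\qquad c_\phi\mid\deg(\phi).
\]
\end{thm}

\begin{proof}
Fix $p$ and base change to $W$, with fraction field $K$. By Theorems \ref{integral} and \ref{all-places}, the differential $\omega_f$ is regular at every place of the function field of $X_0(N)_K$. By \S\ref{places}~(a), the same holds on $(X_\Gamma)_K$. Hence, by \S\ref{places}~(c), its trace along $\phi$,
\[
\Tr(\omega_f)=\frac1{c_\phi}\Tr(\phi^*(\omega_E))=\frac{\deg(\phi)}{c_\phi}\,\omega_E,
\]
is regular at every place of the function field of $E_K$. We apply this to the place $v$ given by the special fiber of the minimal Weierstrass model. The N\'eron differential generates $\Omega^1$ on the smooth locus of this model, so $\ord_v(\omega_E)=0$. It follows that $\val_p(\deg(\phi)/c_\phi)\ge0$.
\end{proof}

\end{document}
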